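# Time-Optimal Delaunay Refinement Without a Quadtree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Har-Peled and Üngör that Delaunay refinement with off-centers can mesh $n$ points in the plane, with guaranteed quality and optimal size $m$, in $O(n\log n+m)$ time. Two sorted lists replace the balanced quadtree, and the locality of each step is read off the final mesh. The proof works for every radius-edge bound $\beta>1$.

## 1 Introduction

A numerical simulation needs a mesh without small angles, and it pays for every triangle. Delaunay refinement addresses both concerns by adding *Steiner points* only where the Delaunay triangulation has a badly shaped triangle. Chew [Che89] proved an angle guarantee for this method, and Ruppert [Rup95] obtained meshes of optimal size up to a constant factor. Both insert circumcenters. Üngör [Ung04] replaced these by *off-centers*, which stay near the short edge that causes the insertion and give smaller meshes in practice.

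Maintaining the triangulation during refinement can take quadratic time, whereas the quadtree mesher of Bern, Eppstein and Gilbert [BEG94] takes $O(n\log n+m)$. After improvements in [STU02, Mil04], Har-Peled and Üngör [HU05] reached this bound with off-centers. They refine from small scales to large, and search for nearby points in a balanced quadtree. Hudson and Türkoğlu [HT08] distilled that approach into a query structure for clipped Voronoi cells, and Acar et al. [ACHT13] made it dynamic. These are the closest works to ours, and all of them rest on a quadtree. The algorithms of [MPS11, MSV13] attain the bound in any fixed dimension (the second in expectation), using hierarchies of meshes and other Steiner points.

We keep the insertion rule of [HU05] and change how it is scheduled and implemented. Two observations, which we have not seen used for this problem, shorten the proof.

* **Small empty disks stay empty.** An empty disk that touches a vertex and is no larger than the current scale survives into the final mesh. So the grading lemma that proves size-optimality also tells us which points can still matter. This replaces the gap, moonstruck and life-span lemmas of [HU05], which analyze partly refined meshes.
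* **A Steiner point can be filed under an input point.** At the current scale, it is close to the initial point from which it descends. So it can inherit its parent's place in the sorted orders, and it never has to be located. This removes the quadtree, its construction, and the invariants tying cell sizes to feature sizes.

Several other ingredients are borrowed. Loose pairs, active points and the moving-disk argument of Lemma 3.5 come from [HU05]. Lemma 3.3 is the insertion-radius induction of Ruppert and Shewchuk [Rup95, She97], with the ancestor kept in the inequality. Lemma 3.6 is standard [BEG94, Mit94, Rup95]. Grouping lengths by powers of the quality bound appears in [STU02, ACHT13], and splitting the boundary in advance appears in [Che89, STU02]. The grid of Section 4.3 is the degraded grid of [LS95, DLSS95]. We prove everything we use from these sources.

Section 2 fixes the setting. Section 3 describes the refinement and proves its quality and size bounds. Section 4 implements it and ends with the theorem. Section 5 concludes.

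## 2 Background

Fix $\beta>1$; hidden constants may depend on it. (In [HU05], $\beta\ge\sqrt2$.) As in [HU05], the input is a set $\Omega$ of $n\geq2$ points in $[1/3,2/3]^2$, and the region to be meshed is $B=[0,1]^2$.

A triangle is *bad* if its circumradius exceeds $\beta$ times its shortest side. A triangle that is not bad has all angles at least $\alpha=\arcsin(1/(2\beta))$. A *$\theta$-mesh* is a triangulation of $B$ that has $\Omega$ among its vertices and all angles at least $\theta$. The output is *size-optimal* if, for each fixed $\theta>0$, it has $O(|T|)$ triangles for every $\theta$-mesh $T$. The appendix extends this comparison to meshes of other convex domains.

Put
$$C=\frac{\beta}{\beta-1},\qquad h=\frac1{\lceil 3(C+1)\rceil},$$
so that $1+C/\beta=C$. Cut $\partial B$ into segments of length $h$, starting at a corner, and call their endpoints *frame points*. For $\beta\ge\sqrt2$ there are at most 14 segments per side. This replaces the splitting of encroached segments in [HU05]: ours will never be encroached.

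Let $P_0$ consist of $\Omega$ and the frame points. We write $P$ for the current point set and $F$ for the final one. Points of $P$ other than frame points are *inner*. The *local feature size* $\mathrm{lfs}(x)$ is the distance from $x$ to its second nearest point in $P_0$. It satisfies $\mathrm{lfs}(x)\le\mathrm{lfs}(y)+|xy|$.

Disks are closed. A disk *touches* the points of $P$ on its boundary, and it is *empty* if its interior misses $P$. The points touched by an empty disk, if there are at least three, span a *Delaunay face*. Triangulating these faces gives a Delaunay triangulation, so general position is not needed.

We use a real RAM with square roots, and need no floor function, hashing or randomness. Apart from sorting and Voronoi–Delaunay duality, we quote one result: the nearest neighbor of each of $n$ points in the plane can be found in $O(n\log n)$ total time [SH75].

## 3 Loose Pairs, Round by Round

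**Definition 3.1.** Let $(p,q)$ be an ordered pair of distinct points of $P$. Its *leaf* is the disk of radius $\beta|pq|$ that touches $p$ and $q$ and has its center $u$ to the left of $pq$. The pair is *loose* if $u\in B$ and the leaf contains no third point of $P$.

Let $c$ be the point of the leaf farthest from the line $pq$. The *off-center* of a loose pair is the last point $z$ of the segment from $u$ to $c$ such that the disk centered at $z$ through $p$ and $q$ is empty.

Thus $z$ is either $c$ or the circumcenter of $p$, $q$ and the first point met by the growing disk, as in [HU05]. It lies in the leaf, so inserting it makes the pair non-loose for good. Just before the insertion,
$$\beta|pq|\le |zp|=|zq|=\mathrm{dist}(z,P)\le2\beta|pq|. \tag{1}$$

> **Algorithm 1: Refinement in Rounds**
>
> Let $P=P_0$, and let $r_0$ be the smallest distance in $P_0$.
>
> For $r=r_0,\beta r_0,\beta^2r_0,\dots$, as long as $r\le3$, perform *round $r$*:
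>
> 1. Take the ordered pairs with $r\le|pq|<\beta r$ that exist when the round starts.
> 2. Visit each once, in any order. If it is loose when visited, insert its off-center.

The algorithm makes finitely many finite passes, so it terminates. Our lemmas hold for every execution of it. The following is immediate from (1).

**Observation 3.2.** *A point inserted in round $r$ or later is at distance at least $\beta r$ from all older points. Hence two points of $F$ at distance less than $\beta r$ are both present when round $r$ starts.*

Define the *size* $s(p)$ as $\mathrm{lfs}(p)$ for $p\in P_0$, and as the distance to $P$ just before insertion for a Steiner point. Frame points have size $h$, and all sizes are at least $r_0$. Order $F$ by age, with $P_0$ first in any order. If $p$ is younger than $q$, then $s(p)\le|pq|$. In particular, all distances in $F$ are at least $r_0$.

The *parent* of the off-center $z$ of a pair is the younger point of that pair. If this parent is $p$, then (1) gives
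$$|zp|=s(z)\qquad\text{and}\qquad s(p)\le s(z)/\beta. \tag{2}$$
Following parents from any $p\in F$ leads to a point $\hat p\in P_0$, its *root*.

**Lemma 3.3.** *Every $p\in F$ satisfies $|p\hat p|+s(\hat p)\le C\,s(p)$. Consequently, for distinct $p,q\in F$,*
$$s(p)\le\mathrm{lfs}(p)\le C\,s(p)\qquad\text{and}\qquad \mathrm{lfs}(p)\le(C+1)|pq|. \tag{3}$$

*Proof.* The first claim is trivial on $P_0$. If $z$ has parent $p$, then $\hat z=\hat p$, and induction and (2) give
$$|z\hat z|+s(\hat z)\le |zp|+C\,s(p)\le(1+C/\beta)\,s(z)=C\,s(z).$$
Next, $s(p)\le\mathrm{lfs}(p)$ by definition, and $\mathrm{lfs}(p)\le|p\hat p|+\mathrm{lfs}(\hat p)\le C\,s(p)$. So the younger of $p,q$ has local feature size at most $C|pq|$, and the older at most $(C+1)|pq|$. ∎

**Lemma 3.4.** *At all times:*

*(a) Every inner point lies in $B$, at distance more than $h/2$ from $\partial B$.*

*(b) An empty disk whose center $o$ is not interior to $B$ touches at most two points. If it touches two, they are adjacent frame points, and their midpoint is the point of $B$ nearest to $o$.*

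*Proof.* We first show that (a) implies (b). Let $o'$ be the point of $B$ nearest to $o$, and let $f$ be the nearer end of a boundary segment containing $o'$. Every $v\in B$ satisfies $|ov|^2\ge|oo'|^2+|o'v|^2$, with equality for $v=f$. A touched point $v$ has $|ov|\le|of|$, so $|o'v|\le|o'f|\le h/2$. By (a), $v$ is a frame point. Frame points are at least $h$ apart, and (b) follows.

Statement (a) holds initially. Assume it holds just before the off-center $z$ of $(p,q)$ is inserted. Every point of the segment $uz$ is the center of an empty disk touching $p$ and $q$, and none is their midpoint. By (b) the segment misses $\partial B$. Since $u\in B$, also $z\in B$.

Suppose that $z$ is within $h/2$ of $\partial B$. Then it is within $h/\sqrt2$ of a frame point, so $s(z)<h$. By (2), $s(\hat z)<h$, so $\hat z\in\Omega$. But Lemma 3.3 puts $\hat z$ within $Ch+h/2<1/3$ of $\partial B$, a contradiction. ∎

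By (b), all Delaunay circumcenters lie in $B$, and the condition $u\in B$ in Definition 3.1 excludes only the outward leaves of boundary segments. In particular, a loose pair has a Delaunay triangle on its left. That triangle is bad, and inserting the off-center destroys it.

**Lemma 3.5.** *The set $F$ has no loose pair and no bad Delaunay triangle.*

*Proof.* Every distance in $F$ lies in $[r_0,\sqrt2]$, and hence in $[r,\beta r)$ for some round $r$. By Observation 3.2 the pair is visited in that round. It is never loose afterwards.

Suppose there is a bad triangle. Then some pair $p,q$ is touched by an empty disk $D$ with center $o\in B$ and radius greater than $\beta|pq|$. Take a shortest such pair, named so that $o$ is to the left of $pq$. The center $u$ of its leaf lies between $o$ and the midpoint of $pq$, so $u\in B$. The pair is not loose, so the leaf contains a third point. This point is strictly to the right of $pq$, since the rest of the leaf, apart from $p$ and $q$, is interior to $D$.

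Move the center of $D$ from $o$ toward $u$, keeping $p$ and $q$ on the boundary. The part to the left of $pq$ only shrinks. Stop as soon as the disk touches a point $w$ to the right of $pq$. The disk is still empty, its center is in $B$, and its radius is at least $\beta|pq|$. As $w$ is on the minor arc $pq$, we have $|pw|<|pq|$. The pair $p,w$ contradicts the choice of $p,q$. ∎

The next lemma is used twice, for the size of the mesh and for the running time.

**Lemma 3.6.** *Let $\kappa=(\sin\theta)^{2\pi/\theta+1}$ and $\gamma_\theta=\min(\kappa,h)/3$. If $x$ lies in a triangle $t$ of a $\theta$-mesh, then $\mathrm{lfs}(x)\ge\gamma_\theta\,\mathrm{diam}(t)$.*

*Proof.* Consider the two points of $P_0$ nearest to $x$. If one is a frame point, they are at least $h$ apart, and $\mathrm{lfs}(x)\ge h/2\ge h\,\mathrm{diam}(t)/3$. So assume that both are in $\Omega$, and hence are mesh vertices.

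Choose a vertex $v$ of $t$ at which $x$ has barycentric coordinate at least $1/3$. Let $\varphi$ be linear on each triangle, equal to $1$ at $v$, and equal to $0$ at all other vertices.

In any triangle of the mesh, the sides are at least $\sin\theta$ times the diameter, and the altitudes are at least $\sin^2\theta$ times the diameter. At most $2\pi/\theta$ triangles meet at $v$, and consecutive ones share a side. So all their altitudes are at least $\kappa\,\mathrm{diam}(t)$. Since the domain is convex, $\varphi$ is Lipschitz with constant $1/(\kappa\,\mathrm{diam}(t))$.

Now $\varphi(x)\ge1/3$, while $\varphi$ vanishes at one of the two nearest points. Therefore $\mathrm{lfs}(x)\ge\kappa\,\mathrm{diam}(t)/3$. ∎

**Corollary 3.7.** *The Delaunay triangulation of $F$ is a size-optimal $\alpha$-mesh.*

*Proof.* It is an $\alpha$-mesh by Lemmas 3.4 and 3.5. Let $t$ be a triangle of any $\theta$-mesh $T$. By (3) and Lemma 3.6, the points of $F$ in $t$ are at least $\gamma_\theta\,\mathrm{diam}(t)/(C+1)$ apart, so there are $O(1)$ of them. Hence $|F|=O(|T|)$, and a triangulation of $F$ has fewer than $2|F|$ triangles. ∎

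## 4 Efficient Algorithm Using Sorted Lists

Put $\varepsilon=\gamma_\alpha/(2\beta C)$ and $K=4\beta^2$. A point $p\in P$ is *active* in round $r$ if
$$\frac{\varepsilon^2r}{C+1}\le s(p)\le(C+1)Kr.$$
It is a *pivot* if, in addition, $s(p)\ge\varepsilon r$. Let $N(p)$ be the set of currently active points within distance $Kr$ of $p$.

Sizes never change, so each point is active during $O(1)$ consecutive rounds. By (1), a Steiner point is active in the round that creates it.

> **Algorithm 2: Fast Refinement**
>
> Compute the sizes of the points of $P_0$, and sort $P_0$ by size. In each round $r$ of Algorithm 1:
>
> 1. Update the lists of active points and group them into cells (Section 4.3).
> 2. Report the Delaunay faces whose circumdiameter is in $[r,\beta r)$ (Section 4.4).
> 3. For each pivot $p$ and each $q\in N(p)$ with $r\le|pq|<\beta r$, apply Definition 3.1 with the current $N(p)$ in place of $P$. If $(p,q)$ is loose, insert its off-center.

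### 4.1 What the Final Mesh Remembers

**Lemma 4.1.** *If, at some moment of round $r$ of Algorithm 1, an empty disk of diameter $d$ touches $w\in P$, then $s(w)\ge\varepsilon\min(d,r)$.*

*Proof.* By shrinking the disk toward $w$, we may assume $d\le r$. If $w$ is a frame point, then $s(w)=h\ge hr/3\ge\varepsilon d$. So let $w$ be inner.

The disk lies within distance $r$ of $w$, so by Observation 3.2 it is still empty in $F$. Its center therefore belongs to the Voronoi cell of $w$ in $F$. That cell is a bounded polygon, so one of its vertices is at distance at least $d/2$ from $w$. In other words, some triangle $t$ of the final mesh has vertex $w$ and circumradius at least $d/2$. Since $t$ is not bad, $\mathrm{diam}(t)\ge d/(2\beta)$. By (3) and Lemma 3.6,
$$s(w)\ge\mathrm{lfs}(w)/C\ge\gamma_\alpha d/(2\beta C)=\varepsilon d.\qquad∎$$

### 4.2 Active Points Suffice

**Lemma 4.2.** *At any moment of round $r$ of Algorithm 1, let $D$ be a disk of diameter at most $Kr$ that touches $p\in P$.*

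*(a) If $D$ is empty, has diameter at least $r$, and touches a second point, then $p$ is a pivot.*

*(b) If $p$ is a pivot and $D$ is empty, then all points touched by $D$ are in $N(p)$.*

*(c) If $p$ is a pivot and $D$ is not empty, then the interior of $D$ contains a point of $N(p)$.*

*Proof.* By (3), two distinct points touched by $D$ both have size at most $(C+1)Kr$. Together with Lemma 4.1, this gives (a).

For (b), let $w\ne p$ be touched by $D$. By (3), the diameter of $D$ is at least $|pw|\ge s(p)/(C+1)\ge\varepsilon r/(C+1)$. Lemma 4.1 gives $s(w)\ge\varepsilon^2r/(C+1)$, so $w\in N(p)$.

For (c), shrink $D$ toward $p$ until it first becomes empty. It then touches a point interior to the original disk, and (b) applies. ∎

**Corollary 4.3.** *The insertions of Algorithm 2 form an execution of Algorithm 1.*

*Proof.* Suppose this holds for the steps taken so far. They can be completed to an execution of Algorithm 1, so Lemma 4.2 applies to the current set.

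Let $r\le|pq|<\beta r$. Every disk considered in Definition 3.1 touches $p$ and $q$, and its diameter lies between $2\beta|pq|\ge r$ and $4\beta|pq|<Kr$. If the pair is loose, both its points are pivots by (a). So the pairs that Step 3 skips are not loose. For the pairs it visits, (b) and (c) show that $N(p)$ and $P$ agree on whether the leaf contains a third point, and on which of these disks are empty. Hence they give the same verdict and the same off-center. ∎

### 4.3 Finding the Neighbors

We keep the active points in two doubly linked lists. One is sorted by the $x$-coordinate of the point's **root**, and the other by the $y$-coordinate of its root. A new point has the same root as its parent, which is a pivot and so is in both lists. We place the new point next to its parent, and the lists stay sorted.

When a round starts, one scan deletes the points that are no longer active. Any newly active points belong to $P_0$, and they come next in its order by size. We sort this batch by each coordinate and merge it into the lists. Each point of $P_0$ is in at most one batch, so all the sorting takes $O(n\log n)$ time. The scans and merges take time linear in the lengths of the lists.

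**Lemma 4.4.** *Suppose $k$ points are active when round $r$ starts. After $O(k)$ preprocessing, each insertion and each computation of $N(p)$ for an active $p$ takes $O(1)$ time during the round. In particular, $|N(p)|=O(1)$.*

*Proof.* By Lemma 3.3, an active point is within $C(C+1)Kr$ of its root. So two active points within $Kr$ of each other have roots within
$$L=\bigl(2C(C+1)+1\bigr)Kr.$$
Scan the first list and cut it into *columns*, opening a new column whenever the key exceeds the first key of the current column by more than $L$. Keys that differ by at most $L$ fall in equal or consecutive columns. Cut the second list into *rows* in the same way. Label each point with its column and row numbers $(i,j)$, and call the points with a given label a *cell*. If $p$ has label $(i,j)$, then $N(p)$ is contained in the nine cells $(i+a,j+b)$ with $a,b\in\{-1,0,1\}$.

Write down these nine labels for every point and radix sort them. They are pairs of integers in $[0,k+1]$, so this takes $O(k)$ time. It lets us create one list per cell and give every point pointers to its nine cells. A new point joins its parent's cell and copies its parent's pointers. This is correct because the two have the same keys.

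The roots of the points in a cell lie in an $L\times L$ square, so the points themselves lie in a square of side $O(r)$. By (3), active points are at least $\varepsilon^2r/(C+1)^2$ apart. Hence a cell always holds $O(1)$ points. ∎

### 4.4 Reporting the Triangles

Consider the start of round $r$, and a disk whose diameter is in $[r,\beta r)$. By Observation 3.2, if it touches a current point, then no later point is placed in it or on its boundary. By the same observation, if it touches three points of $F$, then they are already present. So $P$ and $F$ have the same Delaunay faces with circumdiameter in this range.

By Lemma 4.2(a), the vertices of these faces are pivots. For each pivot $p$, Step 2 tries all disks through $p$ and two other points of $N(p)$ whose diameter is in the range. By Lemma 4.2(b) and (c), inspecting $N(p)$ identifies the empty disks and all the points they touch. We output a face once, when $p$ is its lexicographically least vertex, and triangulate it as a fan. This takes $O(1)$ time per pivot.

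The circumcenters of $F$ lie in $B$, so all circumdiameters lie in $[r_0,2\sqrt2]$. Since $2\sqrt2<3$, every face of $F$ is reported in exactly one round.

### 4.5 Analysis

**Theorem 4.5.** *Fix $\beta>1$, and let $\Omega$ be a set of $n$ points in the plane, scaled to lie in $[1/3,2/3]^2$. Algorithm 2 performs Delaunay refinement with off-centers and outputs a size-optimal Steiner triangulation of $\Omega$. The triangulation is Delaunay, and every triangle has radius-edge ratio at most $\beta$. The worst-case running time is $O(n\log n+m)$, where $m$ is the number of triangles.*

*Proof.* The claims about the output follow from Lemma 3.5, Corollaries 3.7 and 4.3, and Section 4.4.

The initial sizes are nearest neighbor distances. Computing them and doing all the comparison sorting takes $O(n\log n)$ time. The remaining work in a round is $O(1)$, plus $O(1)$ for each point active in that round or the previous one. Each of the $|F|=O(m)$ points is active in $O(1)$ rounds.

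It remains to count the rounds, of which there are $O(\log(1/r_0))$. The output has an edge of length $r_0$, joining a closest pair of $F$, and a boundary edge of length $h$. These are linked by a chain of at most $m$ adjacent triangles, and the sides of each triangle differ by a factor of at most $2\beta$. Thus $h\le(2\beta)^m r_0$, and there are $O(m)$ rounds. ∎

## 5 Conclusions

Off-center refinement reaches the time bound of [HU05] with nearest neighbors and sorting as its only preprocessing. Because the boundary is never split again, the argument covers every $\beta>1$, that is, every angle bound below $30^\circ$.

As in [HU05], the constants in the analysis grow at least exponentially in $1/\alpha$, and we make no claim about practical speed. Also as there, the theorem concerns point sets. For planar straight line graphs a Steiner point may descend from a segment, and it is not clear what should replace its root as a sorting key.

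## Appendix: Comparing with Other Domains

Nothing above depends on this appendix. Suppose the input is scaled so that $\mathrm{diam}(\Omega)\ge1/3$. Let $T$ triangulate any convex polygon $Q$, such as the convex hull of $\Omega$, with $\Omega$ among its vertices and all angles at least $\theta$. We show that $|F|=O(|T|)$ still holds.

By (3), the disks of radius $\mathrm{lfs}(p)/(2C+2)$ around the points $p\in F$ have disjoint interiors. At least a quarter of each lies in $B$, and $\mathrm{lfs}\le2\,\mathrm{lfs}(p)$ on it. Hence $|F|=O(\int_B\mathrm{lfs}^{-2})$.

The region where $\mathrm{lfs}\ge h/2$ contributes $O(1)$ to the integral. For any other $x\in B$, the two nearest points of $P_0$ are in $\Omega$. Let $x'$ be the point of $Q$ nearest to $x$, and let $t\in T$ contain $x'$. Every point of $Q$ is at least as close to $x'$ as to $x$. So the proof of Lemma 3.6, with $\varphi$ chosen for $x'$, gives
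$$\mathrm{lfs}(x)\ge\max\bigl(|xx'|,\ \kappa\,\mathrm{diam}(t)/3\bigr).$$

Thus each triangle of $T$ contributes $O(1)$, and so does the outward half-strip on each boundary edge. What remains is covered by wedges at the corners of $Q$, of total angle $2\pi$. They contribute $O(\log(2+1/d))$, where $d$ is the least diameter of a triangle of $T$. Some triangle has diameter at least $1/(3|T|)$, and the diameters of adjacent triangles differ by a factor of at most $1/\sin\theta$. So this last term is also $O(|T|)$.
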